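\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}
\def\AR{\operatorname{ar}}
\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}
\def\spec{\operatorname{Spec}}
\def\length{\operatorname{length}}
\def\RG{\mathbf{R}\Gamma}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\Z{\mathbb{Z}}
\begin{document}
\title[Uniform Artin--Rees and Artin approximation theorems]{Uniform Artin--Rees and Artin approximation theorems for excellent rings of arbitrary dimension}
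\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be a quasi-excellent ring, possibly of infinite Krull dimension.
We show that the uniform Artin--Rees property can fail for $R$, even when $R$ is an excellent regular domain, and that it always holds for the ideals of bounded analytic spread.
We also prove that a system of polynomial equations over $R$ has a single Artin function that works at all prime ideals of bounded height.
\end{abstract}
\maketitle

\section{Introduction}

All rings below are commutative.
Let $R$ be a noetherian ring and $N\subseteq M$ finitely generated $R$-modules.
For each ideal $I$ of $R$, the Artin--Rees lemma gives an integer $k\ge0$ such that
$$
I^nM\cap N\subseteq I^{n-k}N\quad\text{for all }n\ge k.
$$
We write $\AR(I,N,M)$ for the least such $k$.
Eisenbud and Hochster \cite{EH} raised the problem of bounding these numbers as $I$ runs through the maximal ideals, and Duncan and O'Carroll \cite{DO} obtained a bound over every excellent ring; see \cite{BM} for the analytic setting.
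One says that $R$ has the \textit{uniform Artin--Rees property} if, for each pair $N\subseteq M$, these numbers are bounded as $I$ runs through all ideals.
Huneke \cite{Hu} proved this property for large classes of rings and conjectured it for excellent rings of finite Krull dimension.
His conjecture was recently proved by Ma, McDonald, R.G. and Schwede \cite{MMRS}, for quasi-excellent rings of finite dimension.

The theorem of Duncan and O'Carroll has no hypothesis on the dimension, and neither does O'Carroll's bound for principal ideals \cite{OC}.
The results above leave open whether every excellent ring has the uniform Artin--Rees property.
Our first theorem answers this question in the negative and gives a uniform statement that is valid in all dimensions.

\begin{thm}[Theorems \ref{spread} and \ref{counter}]\label{main1}
\leavevmode
\begin{enumerate}[\rm(1)]
\item Let $R$ be a quasi-excellent ring, $N\subseteq M$ finitely generated $R$-modules, and $g>0$ an integer.
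Then there is an integer $k$ such that $\AR(I,N,M)\le k$ for every ideal $I$ whose analytic spread is at most $g$ at each prime ideal containing $I$.
\item There exist an excellent regular domain $R$, an element $x\in R$ with $R/xR$ regular, and ideals $I_1,I_2,\ldots$ of $R$ such that $I_n$ is generated by $n+1$ elements and
$$
\AR(I_n,xR,R)=n\quad\text{for all }n>0.
$$
In particular, $R$ does not have the uniform Artin--Rees property.
\end{enumerate}
\end{thm}

Since the analytic spread never exceeds the dimension, (1) contains the uniform Artin--Rees theorem of \cite{MMRS}.
By (2), the integer $k$ has to depend on $g$, and finite dimension cannot be dropped from Huneke's conjecture.
The ring in (2) can be chosen to contain any given field, or to have mixed characteristic.

The proof of (1) takes three ingredients from \cite{MMRS}: Buchsbaum--Eisenbud complexes on blowups, derived splittings, and Gabber's weak local uniformization.
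The deduction of the Artin--Rees property in \cite{Hu,MMRS} also needs uniform annihilators of local cohomology, which are obtained in finite dimension.
We replace them by a uniform vanishing theorem for maps on the higher homology of these complexes (Proposition \ref{generators}).
The passage from reductions to arbitrary ideals then follows Huneke \cite{Hu}.
The ring in (2) is a variant of Nagata's infinite-dimensional ring \cite[Appendix, Example 1]{Na}, whose excellence was proved by Tanaka \cite{Ta}.

The Artin--Rees lemma for a maximal ideal is the linear case of the strong Artin approximation theorem, which holds over each excellent henselian local ring \cite{PP,Po}.
For polynomial equations over a field there are bounds depending only on the degrees and the numbers of variables \cite{Ar,BDLD}; see \cite{Ro} for a survey.
Over a general excellent ring there is no notion of degree, and \cite{PP,Po} give one Artin function for each prime ideal.
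Our second theorem makes this function independent of the prime.
It is a nonlinear counterpart of the theorem of Duncan and O'Carroll.

\begin{thm}[Corollary \ref{artin function}]\label{main2}
Let $R$ be a quasi-excellent ring, $f_1,\ldots,f_r\in R[Y_1,\ldots,Y_m]$, and $c,h>0$ integers.
Then there is an integer $\beta$ with the following property.
Let $\p$ be any prime ideal of height at most $h$, and let $A$ be the henselization or the completion of $R_\p$.
If $y\in A^m$ satisfies $f_i(y)\in\p^\beta A$ for all $i$, then there is $y'\in A^m$ such that $f_i(y')=0$ for all $i$ and $y'\equiv y$ modulo $\p^cA$.
\end{thm}

When $R$ has finite dimension, this covers all prime ideals.
We prove more, namely that a single smooth family of solutions supplies $y'$ for every $\p$ and every $y$; see Theorem \ref{smooth family}.
The proof gives no estimate for $\beta$, and we do not decide whether $\beta$ has to depend on $h$.

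Section 2 deals with Artin--Rees numbers and contains the proof of Theorem \ref{main1}.
Section 3, which is independent of Section 2, proves Theorem \ref{main2} and gives an application.

\begin{conv}
A noetherian ring is \textit{quasi-excellent} if its local rings have geometrically regular formal fibers and every algebra of finite type over it has open regular locus.
It is \textit{excellent} if it is also universally catenary.
Neither notion requires finite dimension.
A homomorphism of noetherian rings is \textit{regular} if it is flat with geometrically regular fibers.
For an ideal $I$, we write $\overline I$ for its integral closure, and $I^n$ is the unit ideal when $n\le0$.
\end{conv}

\section{Artin--Rees numbers}

This section first bounds the Artin--Rees numbers of ideals of bounded analytic spread and then constructs the counterexample.
Until the end of the proof of Theorem \ref{spread}, we fix an integer $g>0$ and put $e=\max\{g-1,1\}$.

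\begin{dfn}
Let $Z=\Z[T_1,\ldots,T_g]$.
For $n>0$, let $\Lambda^n$ be the graded free resolution of $Z/(T_1,\ldots,T_g)^n$ constructed in \cite{BE}.
It has length $g$, one has $\Lambda^n_0=Z$, and $\Lambda^n_j$ is finitely generated in degree $n+j-1$ for $1\le j\le g$.
Choose homogeneous chain maps $\psi:\Lambda^{n+1}\to\Lambda^n$ with $\psi_0=1$.
For $j>0$, the entries of $\psi_j$ are linear forms.

Let $R$ be a ring and $f=(f_1,\ldots,f_g)\in R^g$, and regard $R$ as a $Z$-algebra by $T_i\mapsto f_i$.
For an $R$-module $L$ and an $R$-scheme $W$, we set
\begin{itemize}
\item $H^n_i(L)=H_i(\Lambda^n\otimes_ZL)$.
\item $H^n_i(W)=H^{-i}(W,\Lambda^n\otimes_Z\cO_W)=H_i(\Lambda^n\otimes_Z\RG(W,\cO_W))$.
\item $\cH^n_i(W)=$ the $i$-th homology sheaf of $\Lambda^n\otimes_Z\cO_W$.
\end{itemize}
These depend on $f$, which we suppress.
The maps induced by composites of $\psi$ are called \textit{transition maps}.
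\end{dfn}

The next remark explains how these modules control Artin--Rees numbers.

\begin{rem}\label{basic}
(1) Put $J=(f_1,\ldots,f_g)R$.
For $R$-modules $N\subseteq M$ there are exact sequences
$$
H^n_1(M/N)\to N/J^nN\to M/J^nM
$$
compatible with the transition maps.
Hence $\AR(J,N,M)\le k$ if $H^{n+k}_1(M/N)\to H^n_1(M/N)$ is zero for all $n>0$.

(2) Let $(G^n)_{n>0}$ be an inverse system of half-exact functors, and $0\to L'\to L\to L''\to0$ an exact sequence.
Suppose that $G^{n+k'}(L')\to G^n(L')$ and $G^{n+k''}(L'')\to G^n(L'')$ are zero for all $n$.
Then a diagram chase shows that $G^{n+k'+k''}(L)\to G^n(L)$ is zero for all $n$.
\end{rem}

We collect the known theorems that we need.

\begin{lem}\label{known}
\leavevmode
\begin{enumerate}[\rm(1)]
\item \cite[Theorem 1.2]{Bh2} If $U$ is a regular ring and $Y\to\spec U$ is proper and surjective, then $U\to\RG(Y,\cO_Y)$ has a left inverse in the derived category of $U$.
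\item \cite{LS} If $J$ is an ideal of a regular local ring generated by $g$ elements, then $\overline{J^{n+g-1}}\subseteq J^n$ for all $n>0$.
\item \cite[Expos\'e VII, Th\'eor\`eme 1.1, and Expos\'e II, Section 3]{ILO} Let $W$ be an integral noetherian quasi-excellent scheme.
Then there is a proper surjective morphism $\pi:W'\to W$ with $W'$ integral such that for each $w\in W'$, the map $\cO_{W,\pi(w)}\to\cO_{W',w}$ factors through a regular local ring.
\end{enumerate}
\end{lem}

Assertion (3) combines two statements.
Gabber's theorem gives a covering of $W$ by regular schemes in the alteration topology, and such a covering is refined by a Zariski covering of an alteration of $W$.

The hypercohomology spectral sequence gives, for each $i\ge0$, a functorial filtration
$$
H^n_i(W)=F_0\supseteq F_1\supseteq\cdots\supseteq F_{g+1}=0
$$
in which $F_j/F_{j+1}$ is a subquotient of $H^{j-i}(W,\cH^n_j(W))$.
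If $i>0$, then $F_1=F_0$.
If $i=0$, then $F_1$ is the kernel of $H^n_0(W)\to H^0(W,\cO_W/J^n\cO_W)$.
The following lemma lets us move down this filtration one step at a time, as in \cite[Lemma 3.2]{Bh1}.

\begin{lem}\label{ghost}
Let $\pi:W'\to W$ be a morphism of $R$-schemes and $m\ge n>0$.
Suppose that $H^m_j(\cO_{W,\pi(w)})\to H^n_j(\cO_{W',w})$ is zero for all $w\in W'$ and all $j>0$.
Then $H^m_i(W)\to H^n_i(W')$ sends $F_j$ into $F_{j+1}$ for all $i\ge0$ and all $1\le j\le g$.
\end{lem}

\begin{proof}
For $j>0$, the map $\pi^{-1}\cH^m_j(W)\to\cH^n_j(W')$ is zero on stalks.
So the induced map on sheaf cohomology is zero, and so is the induced map on the subquotients $F_j/F_{j+1}$.
\end{proof}

We begin with regular rings.
The local computation on the blowup is the one used in \cite[Section 2]{MMRS}.

\begin{lem}\label{regular}
Let $U$ be a regular ring and $f\in U^g$.
Then $H^{n+e}_i(U)\to H^n_i(U)$ is zero for all $n>0$ and all $i>0$.
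\end{lem}

\begin{proof}
We may assume that $U$ is local, and hence a domain.
If $f=0$, then $\psi_i\otimes U=0$ for $i>0$, and we are done.
Otherwise let $Y\to\spec U$ be the blowup of $(f_1,\ldots,f_g)$, and let $O$ be a local ring of $Y$.
After renumbering, $f=f_1f'$ with $f_1\ne0$ and $f'=(1,f'_2,\ldots,f'_g)\in O^g$.
Write $\partial,\psi$ for the differentials and the comparison maps evaluated at $f$, and $\partial',\psi'$ for those evaluated at $f'$.
The complexes with differential $\partial'$ are exact, since $\Lambda^n$ becomes split exact when $T_1$ is inverted.
By homogeneity, $\partial_1$ is a power of $f_1$ times $\partial'_1$, and
$$
\partial_{j+1}=f_1\partial'_{j+1},\qquad\psi_j=f_1\psi'_j\qquad\text{for }j>0.
$$
Let $\zeta\in\Lambda^{n+1}_j\otimes_ZO$ be a cycle with $j>0$.
As $O$ is a domain, $\partial'\zeta=0$.
Hence $\psi'\zeta=\partial'\eta$ for some $\eta$, and then $\psi\zeta=\partial\eta$.
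Thus $H^{n+1}_j(O)\to H^n_j(O)$ is zero.
Also $H^n_g(O)=0$, because $\partial'_g$ is injective.

For $i>0$, the filtration of $H^n_i(Y)$ therefore has $F_0=F_1$ and $F_g=0$.
Applying Lemma \ref{ghost} to the identity of $Y$ repeatedly, we see that $H^{n+e}_i(Y)\to H^n_i(Y)$ is zero.
The map $H^n_i(U)\to H^n_i(Y)$ is injective by Lemma \ref{known}(1), which finishes the proof.
\end{proof}

Over a quasi-excellent domain, the same conclusion holds up to a fixed multiplier.
The number of alterations in the proof depends only on $g$, which is why the dimension plays no role.

\begin{lem}\label{domain}
Let $D$ be a quasi-excellent domain.
Then there are $0\ne c\in D$ and $k>0$ such that the following hold for all $f\in D^g$ and all $n>0$, where $J=(f_1,\ldots,f_g)D$.
\begin{enumerate}[\rm(1)]
\item For each $i>0$, the element $c$ kills the image of $H^{n+k}_i(D)\to H^n_i(D)$.
\item One has $c\,\overline{J^{n+k}}\subseteq J^n$.
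\end{enumerate}
\end{lem}

\begin{proof}
Starting from $W_0=\spec D$, choose morphisms $W_{g+1}\to W_g\to\cdots\to W_0$ as in Lemma \ref{known}(3).
They do not depend on $f$.
The complex $C=\RG(W_{g+1},\cO_{W_{g+1}})$ has bounded and finitely generated cohomology.
Let $K$ be the fraction field of $D$.
The generic fiber of $W_{g+1}$ is nonempty, so $K\to C\otimes_DK$ has a left inverse in the derived category of $K$.
Since $\Hom(C,D)\otimes_DK\simeq\Hom(C\otimes_DK,K)$ in the derived categories, there is a morphism $C\to D$ whose composite with $D\to C$ is multiplication by some $c\ne0$.
It follows that
\begin{equation}\label{kernel}
c\text{ kills the kernel of }H^n_i(D)\to H^n_i(W_{g+1})\text{ for all }f,\ n\text{ and }i.
\end{equation}

Put $k=(g+1)e$ and consider the maps
$$
H^{n+k}_i(W_0)\to H^{n+ge}_i(W_1)\to\cdots\to H^{n+e}_i(W_g)\to H^n_i(W_{g+1}).
$$
On stalks, each $W_{l+1}\to W_l$ factors through regular local rings.
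By Lemma \ref{regular}, we can apply Lemma \ref{ghost} to every one of these maps.
So the composite of the last $g$ maps kills $F_1\subseteq H^{n+ge}_i(W_1)$.
If $i>0$, then $F_1$ is the whole module, and (1) follows from \eqref{kernel}.

Now let $a\in\overline{J^{n+k}}$.
By Lemma \ref{known}(2), we have $a\in J^{n+ge}U$ for every regular local $D$-algebra $U$.
Hence $a$ lies in every stalk of $J^{n+ge}\cO_{W_1}$, that is, its class in $H^{n+ge}_0(W_1)$ belongs to $F_1$.
The class of $a$ in $H^n_0(W_{g+1})$ is thus zero, and \eqref{kernel} gives $ca\in J^n$.
\end{proof}

Noetherian induction now removes the multiplier.

\begin{prop}\label{generators}
Let $R$ be a quasi-excellent ring and $L$ a finitely generated $R$-module.
Then there is an integer $k$ such that $H^{n+k}_i(L)\to H^n_i(L)$ is zero for all $f\in R^g$, all $n>0$ and all $i>0$.
\end{prop}

\begin{proof}
By Remark \ref{basic}(2), prime filtrations and noetherian induction, we may assume that $L=D=R/\p$ for a prime ideal $\p$, and that the assertion holds for all finitely generated torsion $D$-modules.
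Take $c$ and $k$ as in Lemma \ref{domain}, and let $k'$ be an integer that works for $D/cD$.
Let $\xi$ be in the image of $H^{n+k'+k}_i(D)\to H^{n+k'}_i(D)$.
Then $c\xi=0$, so the exact sequence $0\to D\xrightarrow{c}D\to D/cD\to0$ shows that $\xi$ comes from $H^{n+k'}_{i+1}(D/cD)$.
Therefore $\xi$ maps to zero in $H^n_i(D)$, and $k+k'$ works for $D$.
\end{proof}

By Remark \ref{basic}(1), this settles the case of ideals with $g$ generators.
To reach the ideals that only have a reduction with $g$ generators, we adapt the argument of \cite[Section 3]{Hu}.

\begin{thm}\label{spread}
Let $R$ be a quasi-excellent ring and $N\subseteq M$ finitely generated $R$-modules.
Then there is an integer $k$ such that $\AR(I,N,M)\le k$ for every ideal $I$ such that $IR_\p$ has analytic spread at most $g$ for all prime ideals $\p\supseteq I$.
\end{thm}

\begin{proof}
We first treat the set $\cI$ of ideals having a reduction generated by $g$ elements.
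Call a finitely generated $R$-module $L$ \textit{good} if there is $k$ such that
$$
\Tor^R_1(L,R/I^{n+k})\to\Tor^R_1(L,R/I^n)
$$
is zero for all $I\in\cI$ and all $n>0$.
As in Remark \ref{basic}(1), if $M/N$ is good, then $\AR(I,N,M)$ is bounded on $\cI$.
A cyclic module $R/\mathfrak a$ is good if and only if $\AR(I,\mathfrak a,R)$ is bounded on $\cI$.
We show that every finitely generated module is good.
By Remark \ref{basic}(2) and noetherian induction, it is enough to prove that $R/\p$ is good for a prime ideal $\p$, assuming that all finitely generated torsion $R/\p$-modules are good.

Lemma \ref{domain}(2), Proposition \ref{generators} and this assumption give, respectively, the three inclusions below for some $c\in R\setminus\p$ and some $k>0$.
They hold for all integers $n$, all ideals $J$ generated by $g$ elements, and all $I\in\cI$.
\begin{enumerate}[\rm(a)]
\item $c\,\overline{J^n}\subseteq J^{n-k}+\p$.
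\item $\p\cap J^n\subseteq\p J^{n-k}$.
\item $(\p+cR)\cap I^n\subseteq(\p+cR)I^{n-k}$.
\end{enumerate}
Let $I\in\cI$, and let $J$ be a reduction of $I$ generated by $g$ elements.
We claim that
\begin{equation}\label{claim}
cI^n\subseteq J^{n-k}+\p I^{n-2k-1}\quad\text{for all }n.
\end{equation}
This is clear for $n\le k$.
Assume it for $n$, and let $v\in cI^{n+1}$.
Multiplying \eqref{claim} by $I$, we can write $v=a+b$ with $a\in J^{n-k}$ and $b\in\p I^{n-2k}$.
Since $I^{n+1}\subseteq\overline{J^{n+1}}$, by (a) there is $a'\in J^{n+1-k}$ with $v-a'\in\p$.
Then $a-a'\in\p\cap J^{n-k}\subseteq\p I^{n-2k}$ by (b).
So $v\in J^{n+1-k}+\p I^{n-2k}$, and the claim is proved.

From \eqref{claim} and (b) we get $c(\p\cap I^n)\subseteq\p I^{n-2k-1}$ for all $n$.
Let $v\in\p\cap I^n$.
By (c), we have $v=b+cv'$ with $b\in\p I^{n-k}$ and $v'\in I^{n-k}$.
As $c\notin\p$, the element $v'$ is in $\p$, and hence $v\in\p I^{n-3k-1}$.
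Thus $R/\p$ is good.

For the general case, apply what we have proved to the quasi-excellent ring $R[X]$ and the modules $N[X]\subseteq M[X]$, and let $k$ be the resulting bound.
Let $I$ be as in the statement.
It suffices to check the inclusion $I^nM\cap N\subseteq I^{n-k}N$ at each prime ideal $\p\supseteq I$.
The ring $S=R[X]_{\p R[X]}$ is faithfully flat over $R_\p$ and has infinite residue field, and $IS$ has analytic spread at most $g$.
So there is an ideal $J\subseteq IR[X]$ generated by $g$ elements such that $JS$ is a reduction of $IS$.
The ideal $I'=IR[X]\cap\overline J$ has $J$ as a reduction, and $I'S=IS$.
The inclusion for $I'$ therefore gives the one for $I$ over $S$, and hence over $R_\p$.
\end{proof}

We turn to the counterexample.
Its ideals come from perturbing the generators of a toric hypersurface ring inside a polynomial ring.

\begin{lem}\label{toric}
Let $V$ be a discrete valuation ring with uniformizer $x$, and let $n>0$.
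Put $S=V[t_1,\ldots,t_n,z_0,\ldots,z_n]$, and let $\n$ be the ideal generated by $x$ and the variables.
Then the ideal
$$
I=(t_1\cdots t_n-xz_0,\ t_1^n-xz_1,\ \ldots,\ t_n^n-xz_n)
$$
admits an element $u\in S$ such that $xu\in I^n$ and $u\notin IS_\n$.
\end{lem}

\begin{proof}
Put $m_0=t_1\cdots t_n$ and $m_i=t_i^n$ for $1\le i\le n$, and let $y_i=m_i-xz_i$ be the generators of $I$.
The form $F=T_0^n-T_1\cdots T_n$ satisfies $F(m)=0$.
Expanding $0=F(y+xz)$, we find that $F(y)=xu$ for an element $u\in S$ with
$$
u\equiv-x^{n-1}F(z)\pmod I.
$$
In particular, $xu\in I^n$.

Let $S_0=V[m_0,\ldots,m_n,z_0,\ldots,z_n]$.
As a $V[z]$-module, $S_0$ is free on the monomials in $t_1,\ldots,t_n$ whose exponents are all congruent to each other modulo $n$.
Each of these is uniquely of the form $m_0^{a_0}\cdots m_n^{a_n}$ with $a_0<n$, so $S_0\simeq V[T_0,\ldots,T_n,z]/(F)$.
The remaining monomials span an $S_0$-submodule of $S$.
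Hence $S_0$ is a direct summand of $S$, and
$$
S_0/(y_0,\ldots,y_n)S_0\simeq V[z]/(x^nF(z))
$$
embeds in $S/I$.
This shows that $(I:_Su)\cap V=xV$.

Grade $S$ by $\deg V=0$, $\deg t_i=1$ and $\deg z_i=n$.
The ideal $I:_Su=I:_Sx^{n-1}F(z)$ is homogeneous, and its part of degree zero is $xV$.
So it is contained in $\n$, which means that $u\notin IS_\n$.
\end{proof}

Next we place all of these examples in one noetherian ring, in such a way that they share the element $x$.

\begin{lem}\label{ring}
Let $(V,x)$ be either $(K[x]_{(x)},x)$ for a field $K$, or $(\Z_{(p)},p)$ for a prime number $p$.
Let $X_1,X_2,\ldots$ be disjoint nonempty finite sets of variables.
Put
$$
P=V[X_1,X_2,\ldots],\qquad\n_n=(x,X_n)P,\qquad R=\Bigl(P\setminus\bigcup_{n>0}\n_n\Bigr)^{-1}P.
$$
Then $R$ is an excellent regular domain whose maximal ideals are the $\n_nR$, and $R/xR$ is regular.
\end{lem}

\begin{proof}
An element of $P\setminus xP$ belongs to $\n_n$ only if it involves a variable from $X_n$, so it belongs to only finitely many $\n_n$.
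Let $\mathfrak a$ be an ideal of $P$ contained in $\bigcup_n\n_n$, and suppose that it is contained in no $\n_n$.
Choose $a\in\mathfrak a\setminus xP$.
The set $\Sigma=\{n\mid a\in\n_n\}$ is finite and nonempty.
By prime avoidance, there is $b\in\mathfrak a$ outside $\n_n$ for all $n\in\Sigma$.
Take a variable $w\in\bigcup_{n\in\Sigma}X_n$ and an integer $l>\deg b$.
Then $b+w^la\notin\n_n$ for $n\in\Sigma$.
For $n\notin\Sigma$, the image of $w^la$ in the polynomial ring $P/\n_n$ is nonzero of degree greater than $\deg b$, so again $b+w^la\notin\n_n$.
This contradiction shows that the maximal ideals of $R$ are the $\n_nR$.

For $l>0$, put $V_l=V[X_n\mid n>l]_{(x)}$.
This discrete valuation ring is excellent: it is essentially of finite type over a field in the first case, and has characteristic zero in the second.
The semilocalization $R_l$ of $R$ at $\n_1R,\ldots,\n_lR$ is a localization of $V_l[X_1,\ldots,X_l]$.
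So $R_l$ is excellent, and both $R_l$ and $R_l/xR_l$ are regular.

Since $R$ is a unique factorization domain, each nonzero ideal has the form $x^j\mathfrak b$ with $\mathfrak b\not\subseteq xR$.
An element $b\in\mathfrak b\setminus xR$ lies in only finitely many maximal ideals.
Then $\mathfrak b$ is generated by $b$ together with finitely many elements that generate it at those maximal ideals.
Hence $R$ is noetherian.
By the previous paragraph, $R$ and $R/xR$ are regular, and $R$ is universally catenary with geometrically regular formal fibers.

It remains to prove the openness of regular loci.
By Nagata's criterion \cite[Tag 07PC]{St}, it is enough to find, for each prime ideal $\p$ and each finite extension $L$ of the fraction field of $D=R/\p$, a finite $D$-subalgebra $B\subseteq L$ with fraction field $L$ such that $B_b$ is regular for some $b\ne0$.
If $\p\not\subseteq xR$, then $\p$ lies in only finitely many maximal ideals.
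In this case $D$ is a quotient of some $R_l$, so it is excellent and $B$ exists.

Otherwise $\p$ is $0$ or $xR$, and $D$ is a localization of a polynomial ring over $V$ or over $V/xV$.
The structure constants of $L$ involve only finitely many variables.
Thus there are a polynomial subring $P_0\subseteq D$ in finitely many of the variables and a finite extension $L_0$ of its fraction field from which $L$ is obtained by base change.
Choose a finite $P_0$-subalgebra $B_0\subseteq L_0$ with fraction field $L_0$.
As $P_0$ is excellent, $(B_0)_b$ is regular for some $b\ne0$.
The ring $B=B_0\otimes_{P_0}D$ is a localization of a polynomial ring over $B_0$.
It is a domain, finite over $D$, with fraction field $L$.
Each local ring of $B_b$ is noetherian and is a filtered colimit of regular local rings along local homomorphisms, so it is regular by \cite[Tag 07DX]{St}.
\end{proof}

\begin{thm}\label{counter}
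Let $R$ and $x$ be as in Lemma \ref{ring}, where $X_n$ has $2n+1$ elements.
Then for each $n>0$ there is an ideal $I_n$ of $R$ generated by $n+1$ elements such that
$$
I_n^{\,n}\cap xR\not\subseteq xI_n\qquad\text{and}\qquad\AR(I_n,xR,R)=n.
$$
\end{thm}

\begin{proof}
Name the variables in $X_n$ as in Lemma \ref{toric}, and let $I_n$ be generated by the $n+1$ elements displayed there.
The ring $V'=V[X_m\mid m\ne n]_{(x)}$ is a discrete valuation ring, and the localization of $R$ at $\n_nR$ is $V'[X_n]_{(x,X_n)}$.
Lemma \ref{toric} shows that the inclusion $I_n^{\,n}\cap xR\subseteq xI_n$ fails in this localization.
Hence $\AR(I_n,xR,R)\ge n$.
The opposite inequality follows from Remark \ref{basic}(1) and Lemma \ref{regular}, applied to the regular ring $R/xR$ with $g=n+1$.
\end{proof}

The same ring shows that the theorem of Duncan and O'Carroll does not extend from maximal ideals to their primary ideals.

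\begin{ex}
Keep the notation of Theorem \ref{counter}, and let $u\in V[X_n]$ be the element constructed in Lemma \ref{toric}.
By Krull's intersection theorem, $u\notin Q_n:=I_n+\n_n^lR$ for some $l>0$.
The ideal $Q_n$ is primary to the maximal ideal $\n_nR$, and $xu\in Q_n^{\,n}\setminus xQ_n$.
So there is no integer $m$ such that $Q^m\cap xR\subseteq xQ$ for all ideals $Q$ of finite colength.
\end{ex}

\section{Artin functions}

In this section $R$ is a quasi-excellent ring.
We use the ultraproduct method of Becker, Denef, Lipshitz and van den Dries \cite{BDLD}, with the center of the local ring allowed to move in $\spec R$.
The argument relies on the following two theorems.

\begin{lem}\label{known2}
\leavevmode
\begin{enumerate}[\rm(1)]
\item \cite{An} Let $A\to B$ be a flat local homomorphism of noetherian local rings whose closed fiber is geometrically regular.
If $A$ is quasi-excellent, then $A\to B$ is regular.
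\item \cite{Po} If $A\to B$ is a regular homomorphism of noetherian rings, then $B$ is a filtered colimit of smooth $A$-algebras.
\end{enumerate}
\end{lem}

\begin{dfn}
Let $h\ge0$.
A noetherian local $R$-algebra $(A,\m)$ is called \textit{$h$-admissible} if $R\to A$ is regular and $\dim A\le h$.
\end{dfn}

For a prime ideal $\p$ of height at most $h$, the ring $R_\p$, its henselization and its completion are $h$-admissible.

Let $(A_\lambda,\m_\lambda)$ be a family of local rings, and fix an ultrafilter on its index set.
We say that a statement holds for \textit{almost all} $\lambda$ if it holds on a member of the ultrafilter.
The ultraproduct $(A_*,\m_*)$ is a local ring.
Ultraproducts commute with quotients by ideals with a fixed finite number of generators and with tensoring by a finitely presented module, and they preserve a constant finite length.
We write $\widehat A$ for the $\m_*$-adic completion of $A_*$.
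If $\m_*$ is finitely generated, then $\widehat A$ is a noetherian local ring, and $\widehat A/\m_*^n\widehat A=A_*/\m_*^n$ is the ultraproduct of the rings $A_\lambda/\m_\lambda^n$.
In that case $\widehat A$ is the cataproduct studied in \cite{Sc}.

The main step is to show that regularity over $R$ passes to $\widehat A$.
Flatness comes from generic freeness of an associated graded ring, which handles all powers of a prime ideal at once.

\begin{prop}\label{limit}
If every $A_\lambda$ is $h$-admissible, then $\m_*$ is finitely generated and $R\to\widehat A$ is regular.
\end{prop}

\begin{proof}
Let $\q$ be the preimage of $\m_*$ in $R$.
Put $D=R/\q$, and let $K$ be its fraction field.
Set $G_j=\q^jR_\q/\q^{j+1}R_\q$ and $r_j=\dim_KG_j$.
The ring $\bigoplus_{j\ge0}\q^j/\q^{j+1}$ is of finite type over $D$, and $D$ has open regular locus.
By generic freeness \cite[Theorem 24.1]{Ma}, there is $s\in R\setminus\q$ such that $D_s$ is regular and $(\q^j/\q^{j+1})_s$ is a projective $D_s$-module of rank $r_j$ for all $j\ge0$.

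For almost all $\lambda$, the element $s$ is a unit of $A_\lambda$, and $\q A_\lambda\subseteq\m_\lambda$ because $\q$ is finitely generated.
The ring $A_\lambda/\q A_\lambda$ is then regular, as it receives a regular homomorphism from $D_s$.
Its dimension is at most $h$, so it has the same value $d$ for almost all $\lambda$.
We discard the other indices.
Lift regular systems of parameters of these rings to the $A_\lambda$, and let $t_1,\ldots,t_d$ denote both the lifts and the resulting elements of $A_*$.
Then $\m_*=\q A_*+(t_1,\ldots,t_d)$ is finitely generated, and $R_\q\to\widehat A$ is a local homomorphism of noetherian local rings.
By Lemma \ref{known2}(1), it suffices to show that it is flat with geometrically regular closed fiber.

For $b>0$, write $t^b$ for the sequence $t_1^b,\ldots,t_d^b$.
Since $A_\lambda$ is flat over $R$, the module $\q^jA_\lambda/\q^{j+1}A_\lambda$ is free of rank $r_j$ over $A_\lambda/\q A_\lambda$, on which $t^b$ is a regular sequence.
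So $A_\lambda/(\q^a,t^b)$ has length $(r_0+\cdots+r_{a-1})b^d$.
Passing to the ultraproduct, we get
\begin{equation}\label{lengths}
\length\widehat A/(\q^a,t^b)=(r_0+\cdots+r_{a-1})b^d\quad\text{for all }a,b>0.
\end{equation}
Put $C=\widehat A/(t^b)$.
By \eqref{lengths}, the source and the target of the surjection $G_j\otimes_KC/\q C\to\q^jC/\q^{j+1}C$ have the same length, so it is bijective.
Therefore the kernel of the surjection
$$
G_j\otimes_K\widehat A/\q\widehat A\to\q^j\widehat A/\q^{j+1}\widehat A
$$
is contained in $(t^b)$ times the source for every $b$, and it vanishes by Krull's intersection theorem.
The local flatness criterion \cite[Theorem 22.3]{Ma} shows that $\widehat A$ is flat over $R_\q$.
The case $a=1$ of \eqref{lengths} shows that $\dim\widehat A/\q\widehat A=d$.

Let $L$ be a finite purely inseparable extension of $K$, possibly $K$ itself.
Choose a finite $D$-subalgebra $D'\subseteq L$ with fraction field $L$ such that $\spec D'\to\spec D$ is a universal homeomorphism.
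In characteristic $p>0$ this is done by adjoining generators of $L$ having $p$-power powers in $D$, and in characteristic zero we take $D'=D$.
The ring $\widehat A\otimes_RD'=(\widehat A/\q\widehat A)\otimes_KL$ is then local of dimension $d$, and we have to show that it is regular.

As $R$ is quasi-excellent, $D'_{s'}$ is regular for some $s'\in R\setminus\q$.
The map $D'\to A_\lambda\otimes_RD'$ is regular, and $s'$ is a unit of almost all $A_\lambda$.
Hence $A_\lambda\otimes_RD'$ is a regular local ring of dimension $d$ for almost all $\lambda$.
The ultraproduct of these rings is $A_*\otimes_RD'$, which is therefore local with maximal ideal generated by $d$ elements $t'_1,\ldots,t'_d$.
This ideal contains the image of $\m_*$, and $A_*\otimes_RD'\to\widehat A\otimes_RD'$ is bijective modulo $\m_*$.
So $t'_1,\ldots,t'_d$ also generate the maximal ideal of $\widehat A\otimes_RD'$, and this ring is regular.
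\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{smooth family}
Let $B$ be an $R$-algebra of finite type and $c,h>0$ integers.
Then there exist an integer $\beta\ge c$ and a $B$-algebra $E$ which is smooth over $R$ such that the following holds.
For every $h$-admissible $R$-algebra $(A,\m)$ and every $R$-algebra homomorphism $B\to A/\m^\beta$, the induced map $B\to A/\m^c$ factors through $E$.
\end{thm}

\begin{proof}
Fix a set of representatives for the $B$-algebras that are smooth over $R$.
Consider the pairs $\lambda=(\cE,\beta)$, where $\cE$ is a finite set of such representatives and $\beta\ge c$.
These pairs form a directed set.
It suffices to find a pair such that every induced map $B\to A/\m^c$ as in the statement factors through a member of $\cE$, for we can then take $E$ to be the product of the members of $\cE$.

Suppose that there is no such pair.
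For each $\lambda=(\cE,\beta)$, choose an $h$-admissible algebra $A_\lambda$ and a homomorphism $\varphi_\lambda:B\to A_\lambda/\m_\lambda^\beta$ whose reduction modulo $\m_\lambda^c$ factors through no member of $\cE$.
Choose an ultrafilter containing all the sets $\{\lambda\mid\lambda\ge\lambda_0\}$.
For each $n$, almost all $\lambda$ have $\beta\ge n$.
So the maps $\varphi_\lambda$ define compatible homomorphisms $B\to A_*/\m_*^n$, that is, a homomorphism $B\to\widehat A$.

By Proposition \ref{limit} and Lemma \ref{known2}(2), this homomorphism factors as $B\to E\to\widehat A$, where $E$ is one of our representatives.
We obtain a $B$-algebra homomorphism from $E$ to the ultraproduct of the $B$-algebras $A_\lambda/\m_\lambda^c$.
Since $E$ is finitely presented over $B$, there is a $B$-algebra homomorphism $E\to A_\lambda/\m_\lambda^c$ for almost all $\lambda$.
But $E\in\cE$ for almost all $\lambda=(\cE,\beta)$, which contradicts the choice of $\varphi_\lambda$.
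\end{proof}

Theorem \ref{main2} is a special case of the next result.

\begin{cor}\label{artin function}
Let $f_1,\ldots,f_r\in R[Y_1,\ldots,Y_m]$, and let $c,h>0$ be integers.
Then there is an integer $\beta$ such that the following holds for every henselian $h$-admissible $R$-algebra $(A,\m)$.
If $y\in A^m$ satisfies $f_i(y)\in\m^\beta$ for all $i$, then there is $y'\in A^m$ such that $f_i(y')=0$ for all $i$ and $y'\equiv y$ modulo $\m^c$.
\end{cor}

\begin{proof}
Apply Theorem \ref{smooth family} to $B=R[Y_1,\ldots,Y_m]/(f_1,\ldots,f_r)$.
The map $B\to A/\m^c$ defined by $y$ factors through $E$.
As $E$ is smooth over $R$ and $A$ is henselian, $E\to A/\m^c$ lifts to an $R$-algebra homomorphism $E\to A$.
The composite $B\to E\to A$ gives $y'$.
\end{proof}

As an application, one order of truncation decides at all prime ideals whether two finite algebras become isomorphic over the henselization.

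\begin{cor}
Suppose that $\dim R<\infty$, and let $S$ and $S'$ be module-finite $R$-algebras.
Then there is an integer $\beta$ such that the following are equivalent for every prime ideal $\p$ of $R$, where $A$ is the henselization of $R_\p$.
\begin{enumerate}[\rm(1)]
\item $S_\p/\p^\beta S_\p\simeq S'_\p/\p^\beta S'_\p$ as $R_\p$-algebras.
\item $S\otimes_RA\simeq S'\otimes_RA$ as $A$-algebras.
\end{enumerate}
\end{cor}

\begin{proof}
Fix finite presentations of $S$ and $S'$ as $R$-modules, and let $C$ be any $R$-algebra.
A pair of mutually inverse $C$-algebra homomorphisms between $S\otimes_RC$ and $S'\otimes_RC$ is described by two matrices over $C$.
The conditions on these matrices say that finitely many vectors, polynomial in their entries, are linear combinations of the defining relations.
Taking the coefficients of these combinations as further unknowns, we get a finite polynomial system over $R$ which is solvable in $C$ if and only if $S\otimes_RC\simeq S'\otimes_RC$.
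Corollary \ref{artin function} with $c=1$ and $h>\dim R$ gives $\beta$ for which (1) implies (2).
The converse is clear.
\end{proof}

\end{document}
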